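\documentclass[reqno,11pt]{amsart}
\usepackage{hyperref}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]

\title[Lagrange Multipliers of Causal Variational Principles]
{On the Lagrange Multipliers of \\ Causal Variational Principles \\
in the Non-Compact Setting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Prp}[Def]{Proposition}
\newtheorem{Lemma}[Def]{Lemma}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\F}{{\mathscr{F}}}
\newcommand{\M}{{\mathfrak{M}}}
\newcommand{\A}{{\mathfrak{A}}}
\renewcommand{\L}{{\mathcal{L}}}
\newcommand{\Sact}{{\mathcal{S}}}
\newcommand{\T}{{\mathcal{T}}}
\newcommand{\Z}{{\mathcal{Z}}}
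\newcommand{\Nex}{{\mathcal{N}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\begin{abstract}
A theorem of Bernard and Finster states that a minimizer of the causal variational
principle with constraints is supported where a hyperplane meets a level set of a
function homogeneous of degree two. We obtain the Lagrange multipliers from two short
convexity arguments in finite dimensions. A non-degeneracy condition is needed, which
the original proof deduces from a convexity property that fails in general. Using
unitarily invariant test measures instead, we prove the full theorem in spin dimensions
one and two. In higher spin dimension we prove it for all values of the boundedness
constant outside a null set contained in an explicit bounded interval. On this null
set, one of the two equations remains open.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction} \label{secintro}
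Causal variational principles provide the dynamical equations of the theory of causal
fermion systems (see the textbooks~\cite{cfs, intro}). Minimizers exist
by~\cite{continuum}. Their Euler-Lagrange equations were studied in~\cite{support} in
the compact setting, and by Bernard and Finster~\cite{lagrange} in the non-compact
setting with constraints. The purpose of this paper is to give a simpler derivation of
the main result of~\cite{lagrange}.

We begin with the variational principle. Fix integers~$n \geq 1$ and~$k \geq 2n$, and
let~$\F$ consist of the Hermitian $k \times k$-matrices with at most~$n$ positive and
at most~$n$ negative eigenvalues. For~$x,y \in \F$ the product~$xy$ has rank at
most~$2n$. Omitting $k-2n$ zeros, we list its eigenvalues
as~$\lambda^{xy}_1, \ldots, \lambda^{xy}_{2n}$ and set
\[ |xy| = \sum_{j=1}^{2n} |\lambda^{xy}_j| \:,\qquad
\L(x,y) = \sum_{j=1}^{2n} |\lambda^{xy}_j|^2 - \frac{1}{2n}\, |xy|^2 \:. \]
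Let~$\M$ be the set of Borel probability measures on~$\F$ (all of which are regular).
For~$\mu, \nu \in \M$ we write
\[ \Sact(\mu, \nu) = \iint \L(x,y)\, d\mu(x)\, d\nu(y) \:,\qquad
\T(\mu, \nu) = \iint |xy|^2\, d\mu(x)\, d\nu(y) \:, \]
and abbreviate~$\Sact(\mu) = \Sact(\mu,\mu)$ and~$\T(\mu) = \T(\mu,\mu)$.
\begin{Def} \label{defcausal}
Given~$C>0$, the {\bf{causal variational principle}} asks for a minimizer~$\rho \in \M$
of~$\Sact$ subject to the boundedness constraint~$\T(\rho) \leq C$ and to one of the
two linear constraints
\[ {\rm{(TC)}} \quad \int_\F \Tr(x)\, d\rho(x) = k \:, \qquad\qquad
{\rm{(IC)}} \quad \int_\F x\, d\rho(x) = \1 \:. \]
\end{Def} \noindent
Let~$C_{\min}$ be the infimum of~$\T$ under the chosen linear constraint. Given
multipliers~$\kappa$ and~$\Lambda$, put
\[ \Phi_1(x) = -\Tr(\Lambda x) \:,\qquad
\Phi_2(x) = 2 \int_\F \big( \L(x,y) + \kappa\, |xy|^2 \big)\, d\rho(y) \:. \]
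According to~\cite[Theorem~1.3]{lagrange}, if~$C>C_{\min}$, then every minimizer admits
multipliers for which~$\Phi_1$ and~$\Phi_2$ take the constant values~\eqref{hyper} on
its support. The proof given there uses moment measures, a Banach space of signed
measures and an implicit function argument, followed by three families of special
variations. We know of no other proof. Shorter arguments are available for parts of the
statement: the trace is shown to be constant under~(TC)
in~\cite[Proposition~1.4.1]{cfs}, and the Euler-Lagrange equations are derived
in~\cite[Lemma~2.3]{jet} and~\cite[Proposition~2.3]{linear} for an action into which
the term~$\kappa \T$ has already been inserted. These arguments neither
produce~$\kappa$ nor cover~(IC).

Our method is to vary only along segments~$(1-\tau) \rho + \tau \mu$, where~$\mu$
satisfies the linear constraint. Then no constraint ever has to be restored. The
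multiplier~$\kappa$ comes from a separating line in~$\R^2$, and~$\Lambda$ is a
subgradient of a convex function of a matrix. This works as soon as~$\T$ decreases to
first order along one such segment. The same condition is needed
in~\cite[Lemma~3.5]{lagrange}, where it is inferred from the convexity of~$\T$ along
segments. However, $\T$ is not convex (see Section~\ref{secnonconvex}), so that a
different argument is required.

In order to state the outcome, for~$c>C_{\min}$ we let~$V(c)$ be the infimum of~$\Sact$
under the linear constraint and~$\T \leq c$. If~$n \leq 2$, we
set~$\Nex = \varnothing$. If~$n \geq 3$, we set
\beq \label{Ndef}
\Nex = \Big\{ c \;\Big|\; C_{\min} < c < \Big(1+\frac{2}{n} \Big) \frac{k^3}{k+1}
\text{ and $V$ is not differentiable at~$c$} \Big\} \:.
\eeq
Since~$V$ is monotone, $\Nex$ has measure zero by Lebesgue's differentiation theorem.
We will see that~$C_{\min} \geq k^2$, so that~$\Nex$ lies
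below~$(1+2/n)\, C_{\min}$.
\begin{Thm} \label{thmmain}
Let~$\rho$ be a minimizer for a constant~$C>C_{\min}$. If~$\T(\rho)=C$, assume
that~$C \notin \Nex$. Then there are~$\kappa \geq 0$ and a Hermitian matrix~$\Lambda$
such that
\beq \label{hyper}
\Phi_1(x) = -4\, (\Sact + \kappa \T)(\rho) \quad \text{and} \quad
\Phi_2(x) = 2\, (\Sact + \kappa \T)(\rho) \qquad \text{for all~$x \in \supp \rho$}\:.
\eeq
Under~{\rm{(TC)}} the matrix~$\Lambda$ is a multiple of the identity,
and if~$\T(\rho)<C$ we can take~$\kappa=0$. Moreover,
\beq \label{global}
\Phi_1(x) + \Phi_2(x) \geq -2\, (\Sact + \kappa \T)(\rho)
\qquad \text{for all~$x \in \F$}\:.
\eeq
\end{Thm} \noindent
For~$n=1$ and for the case~$n=2$ of Dirac spinors, this is~\cite[Theorem~1.3]{lagrange}
in full. It also gives~\eqref{global} without the regularity assumption
of~\cite[Theorem~3.13]{lagrange}. For~$n \geq 3$ our result \emph{falls short} of the
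statement in~\cite{lagrange}: if~$\T(\rho) = C \in \Nex$, we prove the first equation
in~\eqref{hyper}, but not the second (see Proposition~\ref{prprest}). We do not know
whether~$\Nex$ can be non-empty. In view of Section~\ref{secnonconvex}, the proof
in~\cite{lagrange} does not settle this case either.

The tools we use are classical. The separation argument is the one behind John's
multiplier rule~\cite{john}; for multiplier rules on positive measures
see~\cite{molchanov}. Variations along segments appear in~\cite{support, jet}, and
differentiation along rays is taken from the heuristic discussion
in~\cite[Section~1]{lagrange}. The use of a monotone value function is in the spirit of
Struwe's monotonicity trick~\cite{struwe}. The estimates in Section~\ref{sectest} adapt
the Welch bound~\cite{welch} and its analog for subspaces~\cite{bachoc}.

The multipliers are constructed in Section~\ref{secEL}, which replaces the proof
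in~\cite{lagrange} apart from the convexity step mentioned above.
Section~\ref{secdeg} is concerned only with repairing that step.

\section{Preliminaries} \label{secprelim}
The set~$\F$ is invariant under multiplication by real numbers and contains all
Hermitian matrices of rank one. The kernels~$\L(x,y)$ and~$|xy|^2$ are continuous,
symmetric, and homogeneous of degree two in each argument. They satisfy
\beq \label{kernel}
0 \leq \L(x,y) \leq |xy|^2 \leq 4n^2\, \|x\|^2\, \|y\|^2
\qquad \text{and} \qquad (\Tr xy)^2 \leq |xy|^2 \:.
\eeq
We denote the flip on~$\C^k \otimes \C^k$ by~$F$, so
that~$\Tr \big( F (a \otimes b) \big) = \Tr(ab)$.

\begin{Lemma} \label{lemmamoment}
A measure~$\mu \in \M$ has a finite second moment if and only if~$\T(\mu)<\infty$.
\end{Lemma}
\begin{proof} One implication is clear from~\eqref{kernel}. For the other,
set~$M = \int_{\|x\| \leq R} x \otimes x\, d\mu$. Then~$\Tr (M^2) \leq \T(\mu)$
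by~\eqref{kernel}, and the Schwarz inequality gives
\[ \int_{\|x\| \leq R} \Tr(x^2)\, d\mu = \Tr(FM) \leq k\, \sqrt{\T(\mu)}
\qquad \text{for every~$R>0$}\:. \qedhere \]
\end{proof}

Let~$W$ be the space~$\R \1$ in the case~(TC), and the space of all Hermitian matrices
in the case~(IC). Let~$\pi$ be the projection onto~$W$ which is orthogonal with respect
to the scalar product~$\Tr(ab)$. In both cases, the measures with finite~$\T$ which
satisfy the linear constraint form the convex set
\[ \A = \Big\{ \mu \in \M \;\Big|\; \int_\F \|x\|^2\, d\mu < \infty \text{ and }
\int_\F \pi(x)\, d\mu = \1 \Big\} \:. \]
Every minimizer lies in~$\A$, and~$\Sact$ and~$\T$ are finite on~$\A \times \A$.

We need two facts from convex analysis in finite
dimensions~\cite[Theorems~11.3 and~23.4]{rockafellar}. First, for disjoint non-empty
convex sets~$K$ and~$Q$ there is a linear functional~$l \neq 0$
with~$\inf_K l \geq \sup_Q l$. Second, a real-valued convex function on a vector space
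has a subgradient at every point.

\section{The Euler-Lagrange Equations} \label{secEL}
From now on, $\rho$ is a minimizer and~$C>C_{\min}$.

\subsection{Treating the Boundedness Constraint}
\begin{Def} The minimizer~$\rho$ is called {\bf{degenerate}}
if~$\T(\rho, \mu) \geq C$ for all~$\mu \in \A$.
\end{Def} \noindent
Taking~$\mu=\rho$, we see that a degenerate minimizer satisfies~$\T(\rho)=C$.

\begin{Lemma} \label{lemmakappa}
Assume that~$\rho$ is not degenerate, or that~$V$ is differentiable at~$C$. Then there
is~$\kappa \geq 0$, with~$\kappa=0$ if~$\T(\rho)<C$, such that
\beq \label{varineq}
(\Sact + \kappa \T)(\rho, \mu) \geq (\Sact + \kappa \T)(\rho)
\qquad \text{for all~$\mu \in \A$}\:.
\eeq
\end{Lemma}
\begin{proof} For~$\mu \in \A$ set~$s(\mu) = \Sact(\rho,\mu) - \Sact(\rho)$
and~$t(\mu) = \T(\rho,\mu) - \T(\rho)$. The
measures~$\rho_\tau = (1-\tau) \rho + \tau \mu$ with~$\tau \in [0,1]$ lie in~$\A$, and
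\[ \Sact(\rho_\tau) = \Sact(\rho) + 2 \tau\, s(\mu) + O(\tau^2) \:,\qquad
\T(\rho_\tau) = \T(\rho) + 2 \tau\, t(\mu) + O(\tau^2) \:. \]
If~$\T(\rho)<C$, minimality yields~$s(\mu) \geq 0$, as claimed. So let~$\T(\rho)=C$.

By minimality, the convex set~$\{ (s(\mu), t(\mu)) \,|\, \mu \in \A \} \subset \R^2$
does not meet the open negative quadrant. Separating these two sets, we
obtain~$\kappa_0, \kappa \geq 0$, not both zero, with~$\kappa_0 s + \kappa t \geq 0$
on~$\A$. If~$\rho$ is not degenerate, then~$t$ takes a negative value.
Hence~$\kappa_0>0$, and dividing by~$\kappa_0$ gives~\eqref{varineq}.

If instead~$V$ is differentiable at~$C$, we choose~$\kappa = -V'(C) \geq 0$. Then
\[ \Sact(\rho_\tau) \geq V \big( \T(\rho_\tau) \big)
= \Sact(\rho) - 2 \tau \kappa\, t(\mu) + o(\tau) \:, \]
and again~$s + \kappa t \geq 0$.
\end{proof}

\subsection{Treating the Linear Constraints}
\begin{Lemma} \label{lemmaLambda}
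Let~$h : \F \rightarrow [0,\infty)$ be continuous and homogeneous of degree two.
Suppose that~$\int h\, d\mu \geq E := \int h\, d\rho$ for all~$\mu \in \A$. Then there
is~$\Lambda \in W$ such that
\[ 2h(x) - \Tr(\Lambda x) \geq -2E \;\; \text{on~$\F$}\:, \qquad
h(x)=E \;\text{ and }\; \Tr(\Lambda x) = 4E \;\; \text{on~$\supp \rho$}\:. \]
\end{Lemma}
\begin{proof} For~$w \in W$, let~$H(w) \geq 0$ be the infimum of~$\int h\, d\mu$ over
all~$\mu \in \M$ with finite second moment and~$\int \pi(x)\, d\mu = w$. It is finite,
because by the spectral theorem~$w$ is the mean of~$k$ Hermitian matrices of rank at
most one. Taking convex combinations of measures shows that~$H$ is convex.
Since~$H(\1)=E$, a subgradient~$\Lambda \in W$ of~$2H$ at~$\1$ satisfies
\[ 2 H(w) \geq 2E + \Tr \big( \Lambda (w - \1) \big) \qquad \text{for all~$w \in W$}\:. \]
The Dirac measure at~$x$ shows that~$h(x) \geq H(\pi(x))$, and thus
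\[ \Phi(x) := 2h(x) - \Tr(\Lambda x) \geq 2E - \Tr \Lambda =: c
\qquad \text{for all~$x \in \F$}\:. \]
As~$\Phi$ is continuous and~$\int \Phi\, d\rho = c$, we have~$\Phi=c$ on~$\supp \rho$.
For~$x \in \supp \rho$, the function~$r \mapsto \Phi(rx)$ is therefore minimal
at~$r=1$. This gives~$\Tr(\Lambda x) = 4h(x)$, and hence~$c = -2h(x)$. Integrating
with respect to~$\rho$, we conclude that~$c=-2E$.
\end{proof}

\subsection{Proof of the Main Theorem}
The following proposition will be proved in Section~\ref{secdeg}.
\begin{Prp} \label{prpdeg}
If~$\rho$ is degenerate, then~$n \geq 3$ and~$C < (1+2/n)\, k^3/(k+1)$.
\end{Prp}

\begin{proof}[Proof of Theorem~\ref{thmmain}]
If~$\rho$ is degenerate, then~$\T(\rho) = C \notin \Nex$, so that~$V$ is differentiable
at~$C$ by Proposition~\ref{prpdeg} and~\eqref{Ndef}. Thus Lemma~\ref{lemmakappa}
applies in every case. The function~$h = \Phi_2/2$ is continuous by~\eqref{kernel} and
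dominated convergence. By~\eqref{varineq}, it satisfies the hypothesis of
Lemma~\ref{lemmaLambda} with~$E = (\Sact + \kappa \T)(\rho)$. This
gives~\eqref{hyper} and~\eqref{global}.
\end{proof}

This argument applies to every non-degenerate minimizer, even if~$C \in \Nex$. For
degenerate minimizers we have the following weaker result.
\begin{Prp} \label{prprest}
If~$\rho$ is degenerate, then~$\int |xy|^2\, d\rho(y) = C$ for all~$x \in \supp \rho$.
Moreover, for every~$\kappa \geq 0$ the first equation in~\eqref{hyper} holds with a
suitable~$\Lambda \in W$.
\end{Prp}
\begin{proof} Apply Lemma~\ref{lemmaLambda} to~$h(x) = \int |xy|^2\, d\rho(y)$, for
which~$E=C>0$, and multiply~$\Lambda$ by~$(\Sact + \kappa \T)(\rho)/C$.
\end{proof} \noindent
What remains open is thus whether, for~$n \geq 3$, there is a degenerate minimizer for
which~$\int \L(x,y)\, d\rho(y)$ is not constant on the support.

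\section{Ruling Out Degenerate Minimizers} \label{secdeg}
In Sections~\ref{sectest}--\ref{sectwo} we rescale by~$x \mapsto x/k$. Then all
measures in~$\A$ satisfy~$\int \Tr(x)\, d\mu = 1$, and~$\Sact$, $\T$, $C$
and~$C_{\min}$ are divided by~$k^4$.

\subsection{Unitarily Invariant Test Measures} \label{sectest}
The projections~$\Pi_\pm = (\1 \pm F)/2$ have rank~$d_\pm = k (k \pm 1)/2$.
For~$\mu \in \A$, they commute with~$M_\mu := \int x \otimes x\, d\mu$. We introduce
the functional
\[ \Z(\mu) := \Sact(\mu) + \Big( 1+\frac{1}{2n} \Big) \T(\mu)
= \iint \Big( \sum_j |\lambda^{xy}_j|^2 + |xy|^2 \Big)\, d\mu(x)\, d\mu(y) \:. \]
Dropping the absolute values of the eigenvalues gives
\beq \label{drop}
\T(\mu, \nu) \geq \Tr (M_\mu M_\nu) \qquad \text{and} \qquad
\Z(\mu) \geq 2 \Tr (\Pi_+ M_\mu^2) \:.
\eeq
Equality holds if the measures are supported on positive semi-definite matrices. In
the first inequality, it also holds if~$\nu$ is supported on matrices of rank one.

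Since~$x \in \F$ has at most~$n$ eigenvalues of each sign, the Schwarz inequality shows
that~$q(x) := \Tr(x^2) - (\Tr x)^2/n \geq 0$. Setting
\[ p = \int_\F (\Tr x)^2\, d\mu \geq 1 \qquad \text{and} \qquad
\Delta = \int_\F q\, d\mu \geq 0 \:, \]
we find
\beq \label{mpm}
m_\pm := \Tr (\Pi_\pm M_\mu) = \frac{1}{2} \Big( 1 \pm \frac{1}{n} \Big)\, p
\pm \frac{\Delta}{2} \:.
\eeq
As~$\Tr (\Pi_+ M_\mu^2) \geq m_+^2/d_+$, it follows from~\eqref{drop} that
\beq \label{welch}
d_+\, \T(\mu) \geq m_+^2 \qquad \text{and} \qquad d_+\, \Z(\mu) \geq 2 m_+^2 \:.
\eeq

For~$1 \leq r \leq n$, let~$\nu_r$ be the distribution of~$P/r$, where~$P$ is a
uniformly distributed orthogonal projection of rank~$r$. The unitary group acts
irreducibly on~$\C^k$ and on the images of~$\Pi_\pm$. By Schur's lemma, $\nu_r$ has
mean~$\1/k$, so that~$\nu_r \in \A$, and
\beq \label{schur}
M_{\nu_r} = \frac{1+1/r}{2 d_+}\: \Pi_+ + \frac{1-1/r}{2 d_-}\: \Pi_- \:.
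\eeq

\begin{Lemma} \label{lemmaCmin}
We have~$C_{\min} = \T(\nu_n) \geq k^{-2}$ and~$2 d_+\, \Z(\nu_n) = (1+1/n)^2$.
\end{Lemma}
\begin{proof} Let~$\mu \in \A$. By~\eqref{mpm} and~\eqref{schur},
\beq \label{cross}
\Tr (M_\mu M_{\nu_n}) = p\, \T(\nu_n)
+ \Big( \frac{1+1/n}{4 d_+} - \frac{1-1/n}{4 d_-} \Big)\, \Delta \:.
\eeq
The bracket is non-negative because~$k \geq n$.
Hence~$\T(\nu_n)^2 \leq (\Tr M_\mu M_{\nu_n})^2 \leq \T(\mu)\, \T(\nu_n)$, which
proves that~$C_{\min} = \T(\nu_n)$. The other claims follow from equality
in~\eqref{drop}, using~\eqref{schur} and~$\Tr M_{\nu_n}=1$.
\end{proof}

\subsection{Testing with Projections of Rank One} \label{secone}
Assume that~$\rho$ is degenerate. From here on, $p$, $\Delta$ and~$m_\pm$ refer
to~$\rho$. Testing with~$\nu_1$ gives
\beq \label{rankone}
\T(\rho) = C \leq \T(\rho, \nu_1) = m_+/d_+ \:.
\eeq
Comparing with~\eqref{welch}, we obtain~$m_+ \leq 1$ and
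thus~$C \leq 1/d_+ = \T(\nu_1)$. If~$n=1$, this contradicts~$C>C_{\min}$.

For general~$n$, set~$\theta = 2 d_+ C \leq 2 m_+$. By~\eqref{welch}, the minimality
of~$\rho$ and Lemma~\ref{lemmaCmin},
\[ \theta \Big( \theta - 1 - \frac{1}{2n} \Big) \leq 2 d_+\, \Sact(\rho)
\leq 2 d_+\, \Sact(\nu_n) \leq \Big( 1+\frac{1}{n} \Big)^2 - 1 - \frac{1}{2n}
= \frac{3}{2n} + \frac{1}{n^2} \:. \]
If~$\theta \geq 1+2/n$, the left side would be at least~$3/(2n) + 3/n^2$.
Hence~$\theta < 1+2/n$. Undoing the rescaling, this is the bound on~$C$ in
Proposition~\ref{prpdeg}. It remains to exclude~$n=2$.

\subsection{Testing with Projections of Rank Two} \label{sectwo}
Let~$n=2$. We first estimate what is lost in~\eqref{drop} when testing with~$\nu_2$.
\begin{Lemma} \label{lemmaloss} For every~$x \in \F$,
\[ \int_\F \big( |xy|^2 - (\Tr xy)^2 \big)\, d\nu_2(y) \leq \frac{2\, q(x)}{3\, d_-} \:. \]
\end{Lemma}
\begin{proof} We may assume that~$x$ is diagonal with
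entries~$(x_i) = (a_1, a_2, -b_1, -b_2, 0, \ldots, 0)$, where~$a_i, b_i \geq 0$.
With~$a = a_1+a_2$ and~$b=b_1+b_2$,
\beq \label{qform}
q(x) = ab + \tfrac{1}{2}\, (a_1-a_2)^2 + \tfrac{1}{2}\, (b_1-b_2)^2 \:.
\eeq
If~$ab=0$, the integrand vanishes, so let~$a,b>0$. Write~$y=P/2$, where~$P$ projects
onto the span of the first two columns~$u,v$ of a Haar distributed unitary matrix, and
put~$\omega_{ij} = u_i v_j - u_j v_i$. The compression of~$x$ to the image of~$P$ is
Hermitian, and by the Cauchy-Binet formula its determinant
is~$D = \sum_{i<j} x_i x_j\, |\omega_{ij}|^2$. The integrand equals the positive
part~$(-D)_+$.

By symmetry, $\E\, |\omega_{ij}|^2 = 1/d_-$ for~$i \neq j$. For distinct~$i,j,l$, the
law of~$(\omega_{ij}, \omega_{il}) \in \C^2$ is unitarily invariant.
Thus~$(|\omega_{ij}|^2, |\omega_{il}|^2)$ is distributed as~$R\,(t, 1-t)$, where~$t$ is
uniform on~$[0,1]$ and independent of~$R$. For~$\alpha>0$ and~$\beta \geq 0$, this
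yields
\beq \label{pair}
d_-\, \E \big( \alpha\, |\omega_{ij}|^2 - \beta\, |\omega_{il}|^2 \big)_+
= 2 \int_0^1 \big( \alpha t - \beta (1-t) \big)_+\, dt
= \frac{\alpha^2}{\alpha+\beta} \:.
\eeq
Now~$-2D$ is the sum of the four terms~$-x_i \sum_{j \neq i} x_j |\omega_{ij}|^2$
with~$i=1,\ldots,4$. The first one equals
\[ a_1 \sum_{j=1}^2 \frac{b_j}{b}\,
\Big( b\, |\omega_{1,j+2}|^2 - a_2\, |\omega_{12}|^2 \Big) \:, \]
and the others are obtained by exchanging the roles of the eigenvalues. As the positive
part is subadditive, \eqref{pair} gives
\[ 2 d_-\, \E (-D)_+ \leq \frac{a_1 b^2}{b+a_2} + \frac{a_2 b^2}{b+a_1}
+ \frac{b_1 a^2}{a+b_2} + \frac{b_2 a^2}{a+b_1} \:. \]
Using that~$(b+a_1)(b+a_2) \geq b\,(a+b)$, we see that the first two summands add up to
\[ \frac{2ab^2}{a+2b} + \frac{b^2\, (a+b)\, (a_1-a_2)^2}{(a+2b)(b+a_1)(b+a_2)}
\leq \frac{2ab^2}{a+2b} + \frac{1}{2}\, (a_1-a_2)^2 \:. \]
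The last two summands are estimated in the same way. Finally,
\[ \frac{2b}{a+2b} + \frac{2a}{2a+b}
= \frac{4}{3} - \frac{2\, (a-b)^2}{3\, (a+2b)(2a+b)} \leq \frac{4}{3} \:, \]
so that~$2 d_-\, \E (-D)_+ \leq \frac{4}{3}\, q(x)$ by~\eqref{qform}.
\end{proof}

\begin{proof}[End of the proof of Proposition~\ref{prpdeg}]
Suppose that~$n=2$ and that~$\rho$ is degenerate.
Set~$\gamma = d_+/d_- = (k+1)/(k-1)$, so that~$d_+ C_{\min} = (9+\gamma)/16$. Combining
the inequality~$C \leq \T(\rho, \nu_2)$ with~\eqref{cross} and Lemma~\ref{lemmaloss},
we obtain
\beq \label{upper}
0 < d_+\, (C - C_{\min}) \leq \frac{9+\gamma}{16}\: (p-1)
+ \frac{9+13 \gamma}{24}\: \Delta \:.
\eeq
In particular, $p-1$ and~$\Delta$ are not both zero. By~\eqref{mpm}
and~\eqref{welch},
\beq \label{lower}
d_+ \big( \Z(\rho) - \Z(\nu_2) \big) \geq 2 \Big( m_+^2 - \frac{9}{16} \Big)
\geq 3 \Big( m_+ - \frac{3}{4} \Big) = \frac{9}{4}\, (p-1) + \frac{3}{2}\, \Delta > 0 \:.
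\eeq

Let~$k \geq 5$. The inequality~$\Sact(\rho) \leq \Sact(\nu_2)$ can be written
as~$\Z(\rho) - \Z(\nu_2) \leq \frac{5}{4}\, (C-C_{\min})$. Hence
\[ d_+\, (C - C_{\min}) \geq \frac{9}{5}\, (p-1) + \frac{6}{5}\, \Delta \:. \]
This contradicts~\eqref{upper}, because for~$\gamma \leq 3/2$ the coefficients there
are at most~$21/32$ and~$19/16$, respectively.

In the remaining case~$k=4$ we compare with a discrete Dirac sphere
(cf.~\cite{numerics}). Choose five anti-commuting Hermitian $4 \times 4$-matrices
$\Gamma_i$ with~$\Gamma_i^2=\1$, and let~$\sigma \in \A$ be the uniform measure on the
ten matrices~$(\1 \pm \Gamma_i)/4$, which are positive semi-definite of rank two. For
two of these matrices, the spectrum of~$xy$ is~$(\lambda, \lambda, 0, 0)$.
Here~$\lambda = 1/4$ if~$x=y$, $\lambda=0$ if~$x+y=\1/2$, and~$\lambda=1/8$ otherwise.
Therefore,
\[ \T(\sigma) = \frac{3}{40} \:,\qquad \Sact(\sigma) = \frac{1}{4}\, \T(\sigma) \:,\qquad
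\Z(\sigma) = \frac{9}{80} = \Z(\nu_2) \:. \]
By~\eqref{welch} and~\eqref{rankone}, $\Z(\rho) \geq 2 m_+ C \geq \frac{3}{2}\, C$,
which means that~$\Sact(\rho) \geq C/4$. If~$C > \T(\sigma)$, this contradicts
minimality. If~$C \leq \T(\sigma)$, then some convex combination~$\mu$ of~$\nu_2$
and~$\sigma$ satisfies~$\T(\mu)=C$. On such combinations equality holds
in~\eqref{drop}, so that~$\Z$ is convex there and~$\Z(\mu) \leq \Z(\nu_2)$.
By~\eqref{lower}, $\Z(\mu) < \Z(\rho)$. Since~$\T(\mu) = \T(\rho)$, it follows
that~$\Sact(\mu) < \Sact(\rho)$, which again contradicts minimality.
\end{proof}

\subsection{Non-Convexity of the Boundedness Functional} \label{secnonconvex}
We finally explain why Proposition~\ref{prpdeg} cannot be replaced by the argument
in~\cite[Lemma~3.5]{lagrange}. There one chooses~$\hat{\rho} \in \A$
with~$\T(\hat{\rho})<C$. The quadratic
polynomial~$\T((1-\tau) \rho + \tau \hat{\rho})$ is asserted to tend to~$+\infty$
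as~$\tau \rightarrow \pm \infty$, and hence to be convex. This would
give~$\T(\rho, \hat{\rho})<C$, so that no minimizer would be degenerate. But
for~$\tau \notin [0,1]$ the measure is signed, and the positivity of the kernel gives
no information.

For an example, we return to the original normalization and take~$n=1$ and~$k=2$. As
in~\cite[Example~2.8]{continuum}, consider the matrices
\[ x_\varphi = \1 + \sqrt{2} \begin{pmatrix} \cos \varphi & \sin \varphi \\
\sin \varphi & -\cos \varphi \end{pmatrix} \in \F \:. \]
The product~$x_\varphi x_\psi$ has determinant one and
trace~$2 + 4 \cos(\varphi-\psi)$, and therefore
\[ |x_\varphi x_\psi| = \max \big( 2,\, |2 + 4 \cos(\varphi-\psi)| \big) \:. \]
Let~$\mu_0$ and~$\mu_1$ be the uniform measures on the four matrices for
which~$\varphi$ is an even, respectively odd, multiple of~$45^\circ$. Both
satisfy~(IC). One finds~$\T(\mu_0) = \T(\mu_1) = 12$
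and~$\T(\mu_0, \mu_1) = 8 + 4 \sqrt{2}$, so that the function
\[ \T \big( (1-\tau) \mu_0 + \tau \mu_1 \big) = 12 + 8\, (\sqrt{2}-1)\, \tau (1-\tau) \]
is strictly concave. Taking the tensor product with the identity on~$\C^n$ gives an
example in every spin dimension. The convexity argument in~\cite{lagrange} makes no use
of the minimality of~$\rho$, and is thus invalid as it stands. The example does not
disprove~\cite[Theorem~1.3]{lagrange} itself.

\end{document}
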